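\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sharp weighted logarithmic Sobolev inequalities]{Sharp weighted logarithmic Sobolev inequalities for Cauchy type measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a weighted logarithmic Sobolev inequality for the generalized Cauchy measures with the optimal constant $2/(2\beta-n)$, for every $n\ge2$ and every $\beta>n/2$. Our weight is the pointwise smallest one that gives this constant for all $\beta$. For arbitrary convex measures we prove weighted logarithmic Sobolev and Super weighted Poincar\'e inequalities with universal constants. This sharpens results of Cattiaux--Guillin--Wu and of Huguet.
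\end{abstract}

\maketitle

\section{Introduction}

Cattiaux, Guillin and Wu \cite[Cor.~2.9]{CGW} showed that the generalized Cauchy measures
$$d\nu_\beta(x)=Z_\beta^{-1}(1+|x|^2)^{-\beta}dx,\qquad x\in\R^n,\quad \beta>n/2,$$
satisfy, for all smooth bounded $f$,
\begin{equation}\label{wlsi}
\Ent_{\nu_\beta}(f^2):=\int f^2\log\frac{f^2}{\nu_\beta(f^2)}\,d\nu_\beta\le C\int|\nabla f|^2\,\omega\,d\nu_\beta
\end{equation}
with the weight $\omega_0=(1+|x|^2)\log(e+|x|^2)$. This weight has the right growth, unlike the weight $(1+|x|^2)^2$ of Bobkov and Ledoux \cite{BL09}. The constant, however, comes from a local perturbation argument, and its optimal value is asked for in \cite[\S3.1.1]{CGW}.

For a positive continuous weight $\omega$, let $C_\beta(\omega)$ be the best constant in \eqref{wlsi}. The most precise results we know are those of Huguet \cite{Hu}, for the weights $(1+|x|^2)(c+\log(1+|x|^2))$. He proves the lower bound $2/(2\beta-n)$, and attains it for $n=1$ with $c=2\beta/(2\beta-1)$. For $n\ge3$ he obtains twice this bound, with $c=2(n-2)/(2\beta-n)$ and under the restriction $\beta\le n-1$. For $n=2$ his weight has a squared logarithm. Weights of the right growth also appear in \cite{HZ} and, on the line, in \cite{ZQL}.

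Our main result is that, for all $n\ge2$ and all $\beta>n/2$,
\begin{equation}\label{main}
\Ent_{\nu_\beta}(f^2)\le\frac{2}{2\beta-n}\int|\nabla f|^2\,\omega_*\,d\nu_\beta,\qquad
\omega_*=\frac{(1+|x|^2)^2\log(1+|x|^2)}{|x|^2}.
\end{equation}
The constant is optimal for each $n$ and $\beta$. A weight can replace $\omega_*$ for all $\beta$ if and only if it is at least $\omega_*$ at every point. For $n=1$ the inequality fails for every $\beta$. For the weight $\omega_0$ and $n\ge2$, the optimal constant equals $2/(2\beta-n)$ when $\beta\le(3n-2)/2$. It is strictly larger for large $\beta$, but never by more than a factor $K\approx1.062$, and this factor is sharp.

\medskip

The main theorem of \cite{CGW} uses a Lyapunov condition and a local inequality to produce Super weighted Poincar\'e inequalities,
\begin{equation}\label{swp}
\int f^2d\mu\le s\int|\nabla f|^2\omega\,d\mu+\varrho(s)\,\mu(|f|)^2 .
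\end{equation}
Its two leading examples, the Cauchy and exponential measures, are convex measures in the sense of Borell. For this whole class we obtain \eqref{swp} and the weighted logarithmic Sobolev inequality with no further hypothesis, with explicit weights and with universal constants. We also answer the question of \cite[Rem.~2.11]{CGW}: a Poincar\'e inequality does not imply the logarithmic Sobolev inequality with weight $1+|x|$, but log-concavity does.

\medskip

As explained in \cite{Hu}, the curvature criterion applied to the weighted generator misses the optimal constant when $n\ge2$. We prove \eqref{main} in three steps:
\begin{enumerate}
\item in the plane, write $\nu_\beta$ as an explicit image of a Gaussian measure;
\item add two coordinates at a time by tensorization, which gives a matrix weight;
\item average this matrix weight over rotations.
\end{enumerate}

Images of product measures were used for this problem in \cite{BL09}, radial transport in \cite{Wa,CGGR}, and the factorization of the planar Cauchy measure into one-dimensional laws in \cite{Hu}. For convex measures we use localization \cite{KLS}, in the line of the work of Bobkov \cite{Bo99,Bo07} and Bobkov--Ledoux \cite{BL09} on their isoperimetric and weighted Poincar\'e inequalities.

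\section{Results and examples}

We use three classical facts. First, a probability measure $e^{-U}dx$ on an open convex set, with $\nabla^2U\ge\rho\,\Id$ and $\rho>0$, satisfies the unweighted logarithmic Sobolev inequality with constant $2/\rho$ (the Bakry--\'Emery criterion, see \cite{BL00}). Second, the uniform measure on $S^{n-1}$, $n\ge2$, satisfies it with constant $2/(n-1)$ \cite[\S5.7]{BGL}. Third, by Jensen's inequality,
\begin{equation}\label{supp}
\Ent_\mu(f^2)\ge\mu(f^2)\log\frac1{\mu(f\ne0)} .
\end{equation}

\subsection{The optimal inequality for Cauchy measures}

In this subsection and the next we set
$$\alpha=2\beta-n,\qquad u=|x|^2,\qquad t=\log(1+u),$$
and we write $\mu_{n,\alpha}$ for $\nu_\beta$ when the dimension varies. We have $\omega_*(0)=1$ and $1+u\le\omega_*\le(1+u)(1+t)$. The law of $t$ has density proportional to
\begin{equation}\label{lawt}
e^{-\alpha t/2}(1-e^{-t})^{(n-2)/2},\qquad t>0 .
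\end{equation}

\begin{theorem}\label{thmain}
\begin{enumerate}
\item Let $n\ge2$ and $\beta>n/2$. Then
$$C_\beta(\omega_*)=\frac2{2\beta-n}.$$
The same holds for every weight $\omega\ge\omega_*$ with $\omega/\omega_*\to1$ at infinity, for instance $(1+|x|^2)(1+\log(1+|x|^2))$.
\item Let $n\ge2$. For every positive continuous weight $\omega$,
$$\sup_{\beta>n/2}\Big(\beta-\frac n2\Big)C_\beta(\omega)=\lim_{\beta\to\infty}\Big(\beta-\frac n2\Big)C_\beta(\omega)=\sup_{\R^n}\frac{\omega_*}{\omega}.$$
\item Let $n=1$ and $\beta>1/2$. Then $C_\beta(\omega)>2/(2\beta-1)$ for the weight $\omega=(1+x^2)(1+\log(1+x^2))$, and hence for $\omega_*$.
\end{enumerate}
\end{theorem}

Huguet \cite[\S3]{Hu} asks whether his one-dimensional inequality holds with $c=1$. By (3), it never does.

The upper bound comes from a stronger statement, which is better suited to induction. Call a continuous field $A$ of nonnegative symmetric matrices \emph{admissible} for $\mu$ if, for all smooth bounded $f$,
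$$\Ent_\mu(f^2)\le2\int\langle A\nabla f,\nabla f\rangle\,d\mu .$$
Let $P_x$ be the orthogonal projection onto $\R x$. For $0<\theta\le1$ put
$$M_\theta(x)=\frac{(1+u)^2\log(1+\theta u)}{u}\,P_x+\theta(1+u)(\Id-P_x),\qquad M_\theta(0)=\theta\,\Id .$$
Then $M_\theta$ increases with $\theta$, and $M_1\le\omega_*\Id$. By concavity of the logarithm,
\begin{equation}\label{scale}
\lambda M_\theta\le M_{\lambda\theta}\qquad(0<\lambda\le1).
\end{equation}

\begin{theorem}\label{thmatrix}
For $n\ge2$ and $\alpha>0$, the field $M_\theta/\alpha$ is admissible for $\mu_{n,\alpha}$, where
$$\theta=\theta(n,\alpha)=\frac1n\Big(1+\sum_{j=0}^{n-2}\frac{\alpha}{\alpha+j}\Big)\le1 .$$
\end{theorem}

\begin{remark}
The logarithm is thus needed in the radial direction only. There is also a gain in high dimension, since $\theta\sim\alpha(\log n)/n$ for fixed $\alpha$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmatrix}]
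A field larger than an admissible one is admissible. We also use the following rules.
\begin{itemize}
\item[(a)] If $A_i$ is admissible for $\mu_i$, then $A_1\oplus A_2$ is admissible for $\mu_1\otimes\mu_2$, by subadditivity of entropy.
\item[(b)] If $A$ is admissible for $\mu$ and $\Psi$ is a diffeomorphism, then $(D\Psi\,A\,D\Psi^T)\circ\Psi^{-1}$ is admissible for the image of $\mu$ under $\Psi$.
\item[(c)] If $A$ is admissible for an $O(n)$-invariant measure, then so is the Haar average $\bar A(x)=\int_{O(n)}Q^TA(Qx)Q\,dQ$. To see this, apply the inequality to $f\circ Q^{-1}$ and integrate in $Q$.
\end{itemize}

Consider the diffeomorphism $w\mapsto x=\sqrt{e^{|w|^2}-1}\;w/|w|$, for which $|w|^2=t$. The square of its differential has radial eigenvalue $\omega_*(x)$ and tangential eigenvalue $u/t\le1+u$, so it is at most $M_1(x)$. If $x$ has law $\mu_{n,\alpha}$, then by \eqref{lawt} the density of $w$ is proportional to
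$$\exp\Big(-\frac\alpha2|w|^2+\frac{n-2}2\Lambda(|w|^2)\Big),\qquad\Lambda(t)=\log\int_0^1e^{-tv}dv .$$
For $n=2$ this is a Gaussian density. By (b), $M_1/\alpha$ is admissible for $\mu_{2,\alpha}$, which is the claim for $n=2$.

The function $\Lambda$ is convex and $\Lambda'(0)=-1/2$. So for $n=1$ the potential of $w$ has second derivative $\alpha+\Lambda'(t)+2t\Lambda''(t)\ge\alpha-1/2$. Hence $M_1/(\alpha-1/2)$ is admissible for $\mu_{1,\alpha}$ when $\alpha>1/2$.

Now let $n\ge3$, and argue by induction. By \eqref{scale}, $M_\eta/\alpha$ is admissible for $\mu_{n-2,\alpha+2}$, where
$$\eta=\frac\alpha{\alpha+1}\quad\text{if }n=3,\qquad\eta=\frac{\alpha}{\alpha+2}\,\theta(n-2,\alpha+2)\quad\text{if }n\ge4 .$$
In both cases $(n-2)\eta\le\sum_{j=1}^{n-2}\alpha/(\alpha+j)$, that is, $2+(n-2)\eta\le n\,\theta(n,\alpha)$. Lemma \ref{glue} below completes the induction.
\end{proof}

\begin{lemma}\label{glue}
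Let $n\ge3$, $0<\eta\le1$ and $\theta=(2+(n-2)\eta)/n$. If $M_\eta/\alpha$ is admissible for $\mu_{n-2,\alpha+2}$, then $M_\theta/\alpha$ is admissible for $\mu_{n,\alpha}$.
\end{lemma}

\begin{proof}
For $y\in\R^2$ and $z\in\R^{n-2}$, put $a=|y|^2$, $b=|z|^2$ and
$$x=(x',x'')=\Psi(y,z)=\big(y,\sqrt{1+a}\,z\big).$$
Then $1+u=(1+a)(1+b)$, and the Jacobian of $\Psi$ is $(1+a)^{(n-2)/2}$. So $\Psi$ maps $\mu_{2,\alpha}\otimes\mu_{n-2,\alpha+2}$ to $\mu_{n,\alpha}$. By the planar case, (a) and (b), the field $A/\alpha$ is admissible for $\mu_{n,\alpha}$, where
$$A(x)=D\Psi\,\big(M_1(y)\oplus M_\eta(z)\big)\,D\Psi^T,\qquad
D\Psi^T\xi=\Big(\xi'+\frac{\langle z,\xi''\rangle}{\sqrt{1+a}}\,y,\ \sqrt{1+a}\,\xi''\Big).$$
We compute the radial entry of $A$ and bound its trace on $x^\perp$. We may assume $y\ne0$ and $z\ne0$. Since $D\Psi^Tx=((1+b)y,(1+a)z)$,
\begin{equation}\label{rad}
\begin{aligned}
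\langle Ax,x\rangle&=(1+u)^2\big(\log(1+a)+\log(1+\eta b)\big)\\
&=(1+u)^2\log\big(1+|x'|^2+\eta|x''|^2\big).
\end{aligned}
\end{equation}

We use the following orthonormal basis of $x^\perp$. One vector is $\xi=(\xi',0)$ with $\xi'\perp y$, and it gives $\langle A\xi,\xi\rangle=1+a\le1+u$. There are $n-3$ vectors $\xi=(0,\xi'')$ with $\xi''\perp z$, and each gives $\eta(1+u)$. The last vector is
$$\xi=\frac1{\sqrt u}\Big(\sqrt{b(1+a)}\,\frac y{|y|},\ -\sqrt a\,\frac z{|z|}\Big),$$
for which
$$D\Psi^T\xi=\frac1{\sqrt u}\Big(\sqrt{\frac b{1+a}}\,\frac y{|y|},\ -\sqrt{a(1+a)}\,\frac z{|z|}\Big).$$
The radial eigenvalues of $M_1(y)$ and $M_\eta(z)$ are at most $(1+a)^2$ and $\eta(1+b)^2$. Using $a(1+b)=u-b$ and $b\le|x''|^2$, we get
$$\langle A\xi,\xi\rangle\le\frac{1+u}u\Big(\frac b{1+b}+\eta\,a(1+b)\Big)\le(1+u)\Big(\eta+(1-\eta)\frac{|x''|^2}u\Big).$$
Therefore
\begin{equation}\label{tan}
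\operatorname{Tr}\big(A(\Id-P_x)\big)\le(1+u)\Big(1+(n-2)\eta+(1-\eta)\frac{|x''|^2}u\Big).
\end{equation}

The matrix $\bar A(x)$ commutes with every orthogonal map that fixes $x$, so it has the form $\lambda_1P_x+\lambda_2(\Id-P_x)$. The numbers $u\lambda_1$ and $(n-1)\lambda_2$ are the means of the left sides of \eqref{rad} and \eqref{tan} over the sphere of radius $|x|$. On this sphere $|x'|^2$ has mean $2u/n$ and $|x''|^2$ has mean $(n-2)u/n$. Jensen's inequality in \eqref{rad} gives $u\lambda_1\le(1+u)^2\log(1+\theta u)$. From \eqref{tan},
$$(n-1)\lambda_2\le(1+u)\big((n\theta-1)+(1-\theta)\big)=(n-1)\theta(1+u).$$
Thus $\bar A\le M_\theta$, and (c) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
(1) The upper bound follows from Theorem \ref{thmatrix}. The lower bound is essentially Huguet's. We prove it in the form
\begin{equation}\label{lower}
\limsup_{|x|\to\infty}\,\omega/\omega_*\le1\quad\Longrightarrow\quad C_\beta(\omega)\ge2/\alpha .
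\end{equation}
Take a nonzero $\chi\in C_c^\infty(0,1)$ and $f=e^{\alpha t/4}\chi((t-T)/\sqrt T)$, and let $T\to\infty$. By \eqref{supp} and \eqref{lawt},
$$\Ent_{\nu_\beta}(f^2)\ge\big(\alpha T/2-O(1)\big)\nu_\beta(f^2).$$
Since $\omega_*|\nabla t|^2=4t$, the weighted energy of $f$ is at most $(1+o(1))\,4T(\alpha/4)^2\nu_\beta(f^2)$. This proves \eqref{lower}.\footnote{Applied to multiples of $1+|x|^2$, \eqref{lower} shows that the inequality without logarithm stated in \cite[Th.~2.3]{ZQL} cannot hold.}

(2) By (1), $(\beta-n/2)C_\beta(\omega)\le\sup\omega_*/\omega$. The converse is a low temperature computation; compare \cite{CS}. Take a nonzero $\chi\in C_c^\infty(\R^n)$ and $f=\chi\,(1+u)^{\beta/2}$. As $\beta\to\infty$ we have $\log Z_\beta=O(\log\beta)$, so
\begin{align*}
Z_\beta\Ent_{\nu_\beta}(f^2)&=\beta\int\chi^2\,t\,dx+O(\log\beta),\\
Z_\beta\int|\nabla f|^2\omega\,d\nu_\beta&=\int\Big|\nabla\chi+\frac{\beta\chi\,x}{1+u}\Big|^2\omega\,dx=\beta^2\int\chi^2\,t\,\frac{\omega}{\omega_*}\,dx+O(\beta).
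\end{align*}
Take the quotient, let $\beta\to\infty$, and then shrink the support of $\chi$ to a point $x_0$. This gives $\liminf_{\beta\to\infty}\beta C_\beta(\omega)\ge\omega_*(x_0)/\omega(x_0)$.

(3) Let $f=x/\sqrt{1+x^2}$. Since $\int(1+u)^{-1}d\nu_\beta=\alpha/(\alpha+1)$, we have $\Var_{\nu_\beta}(f)=1/(\alpha+1)$. As $t<u$ for $x\ne0$,
$$\int f'^2(1+u)(1+t)\,d\nu_\beta<\int f'^2(1+u)^2d\nu_\beta=\frac\alpha{\alpha+1}.$$
Inequality \eqref{wlsi} implies the weighted Poincar\'e inequality with constant $C/2$. Hence $C>2/\alpha$.
\end{proof}

\subsection{The weight $(1+|x|^2)\log(e+|x|^2)$}

Let
$$K=\sup_{\R^n}\frac{\omega_*}{\omega_0}=\max_{u>0}\frac{(1+u)\log(1+u)}{u\log(e+u)} .$$
Taking $u=2$ shows that $K>1$. Numerically, $K\approx1.062$.

\begin{theorem}\label{thcgw}
Let $n\ge2$. For all $\beta>n/2$,
$$\frac2{2\beta-n}\le C_\beta(\omega_0)\le\frac{2K}{2\beta-n}.$$
The left inequality is an equality for $\beta\le(3n-2)/2$. The ratio of the two sides of the right inequality tends to $1$ as $\beta\to\infty$.
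\end{theorem}

\begin{remark}
The range of equality contains the classical Cauchy measure $\beta=(n+1)/2$, whose optimal constant is therefore $2$ in every dimension $n\ge2$. We have no closed formula for $C_\beta(\omega_0)$ outside this range.
\end{remark}

\begin{proof}
In view of Theorem \ref{thmain}(2) and \eqref{lower}, it remains to prove $C_\beta(\omega_0)\le2/\alpha$ when $\alpha\le2(n-1)$. Put $y=e^{-t}=1/(1+u)$. We use repeatedly that
\begin{equation}\label{elem}
t+cy\ge1+\log c\qquad(c>0).
\end{equation}
By concavity $\log(1+(e-1)y)\ge y$, so $\omega_0\ge\omega_1:=(1+u)(t+y)$. The variables $t$ and $x/|x|$ are independent, so by tensorization we can treat them separately.

The sphere contributes $2u/(n-1)$ times the squared tangential gradient. By \eqref{elem}, $t+3y\ge2$, which means $\omega_1\ge2u$. Hence $2u/(n-1)\le2\omega_1/\alpha$, as required.

For $f=g(t)$ we have $\omega_1|\nabla f|^2=4\kappa g'^2$, where $\kappa=(1-y)(t+y)$. Define $s$ by $ds=dt/(2\sqrt\kappa)$, and let $e^{-U}$ be the density of $s$. It is enough to show that $d^2U/ds^2\ge\alpha$. By \eqref{lawt}, up to a constant,
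$$U=\frac{\alpha t}2-\frac{n-2}2\log(1-y)-\frac12\log\kappa .$$
With primes denoting derivatives in $t$, this gives
\begin{equation}\label{curv}
\frac{d^2U}{ds^2}=\alpha\kappa'+(n-2)\frac{y}{1-y}\big(2(t+y)-\kappa'\big)+\Big(\frac{\kappa'^2}\kappa-2\kappa''\Big),
\end{equation}
where $\kappa'=1-y(2-2y-t)$ and $\kappa''=y(3-4y-t)$.

Let $d=(2-2y-t)_+$. Then $\kappa'\ge1-yd$, and $d\le1-\log2<1/2$. Since $t+y\ge1$,
$$2(t+y)-\kappa'=(2-y)(t+y)-(1-y)^2\ge1 .$$
So the second term in \eqref{curv} is at least $2(n-2)yd$.

From $t\ge(1-y)+(1-y)^2/2$ we get $\kappa'\ge1-y(1-y^2)/2>0.8$. Also $\kappa\le t$, so $\kappa y\le1/e$. By \eqref{elem},
$$3-4y-t+d\le\max(2-\log4,\ 3-2\log3)<0.81 .$$
Hence $2\kappa(\kappa''+yd)\le1.62/e<0.64<\kappa'^2$, and the third term in \eqref{curv} is at least $2yd$. Altogether,
$$\frac{d^2U}{ds^2}\ge\alpha+\big(2(n-1)-\alpha\big)yd\ge\alpha .$$
\end{proof}

\subsection{Dimension-free inequalities for convex measures}

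Let $n\ge1$ and $\alpha>0$. Let $\mu$ be a probability measure on an open convex set $\Omega\subset\R^n$, with density $p=V^{-(n+\alpha)}$, where $V$ is positive and convex on $\Omega$. For $\Omega=\R^n$ these are the Cauchy type measures of \cite{CGW}. Such a density is bounded \cite{Bo07}. Choose $m$ so that the ball $B=\{|x|<m\}$ has measure $3/4$, and put
$$R=m+|x|,\qquad S=\log\frac{\|p\|_\infty}{p(x)},$$
$$\omega_P=\Big(m+\frac R\alpha\Big)^2,\qquad\omega_\mu=mR+\frac{R^2}\alpha+\frac{R^2S}{\alpha^2}.$$

\begin{theorem}\label{thconvex}
There is a universal constant $C$ such that, for all smooth bounded $f$ on $\Omega$ and all $0<s\le1$,
\begin{align}
\Ent_\mu(f^2)&\le C\int|\nabla f|^2\omega_\mu\,d\mu,\label{cls}\\
\int f^2d\mu&\le C\int|\nabla f|^2\min(\omega_P,s\,\omega_\mu)\,d\mu+2e^{1/s}\mu(|f|)^2.\label{csp}
\end{align}
One may take $C=4480$.
\end{theorem}

\begin{remark}
As in \cite[Th.~2.1]{CGW}, one can trade the weight against the rate. Let $\psi>0$ increase continuously to infinity, with $\psi(v)/v$ non-increasing. Then $\min(1,sv)\le\psi(v)/\psi(1/s)$. So \eqref{csp} gives \eqref{swp}, for $s\le C/\psi(1)$, with
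$$\omega=\omega_P\,\psi(\omega_\mu/\omega_P),\qquad\varrho(s)=2\exp\big(\psi^{-1}(C/s)\big).$$
This rate depends neither on $\mu$ nor on $n$. The criterion of \cite{CGW} also applies to non-convex measures and abstract diffusions, which we do not treat.
\end{remark}

A \emph{needle} is a probability measure on a compact segment of $\Omega$ whose density $q$ is proportional to $\ell^{n-1}p$, with $\ell\ge0$ affine. Dirac masses count as degenerate needles. We use the localization lemma in the following form \cite[Cor.~2.4]{KLS}.

\begin{quote}
Let $T$ be a bounded open convex set with $\overline T\subset\Omega$. On $\overline T$, let $\Theta$ be bounded and lower semicontinuous, and let $g$ be continuous. If $\int_T\Theta\,d\mu>0$ and $\int_Tg\,d\mu=0$, then some needle $\pi$ in $\overline T$ satisfies $\pi(\Theta)>0$ and $\pi(g)=0$.
\end{quote}

Call a needle \emph{central} if $\pi(B)\ge2/3$.

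\begin{lemma}\label{needle}
Let $x$ be an interior point of a nondegenerate central needle. Let $b\le1/2$ be the smaller of the masses on the two sides of $x$, and let $h=b/q(x)$. Then
$$h^2\le49\,\omega_P(x),\qquad h^2\log(1/b)\le70\,\omega_\mu(x).$$
\end{lemma}

\begin{proof}
Parametrize the needle by arclength $r$, with $x$ at $r=0$, so that $F(r)=\pi([r,\infty))$ satisfies $F(0)=b$. Let $-D<r_1$ be the endpoints of the part of the needle inside $B$. Then $F(-D)\ge2/3$ and $F(r_1)\le F(-D)/3$. Also $0<D\le R$ and $r_1+D\le2m$. Put $L=\log(F(-D)/b)$. We have $L\ge\log(4/3)$, so
$$\log(1/b)\le L+\log(3/2)\le\tfrac52L .$$

\emph{Step 1.} By H\"older's inequality $q^{-1/(1+\alpha)}$ is convex. By Borell's theorem \cite{Bor}, $G=F^{-1/\alpha}$ is then convex. We have $h=G(0)/(\alpha G'(0))$ and $G(0)\le G(-D)+DG'(0)$. Thus $h\le D/\alpha+h_0$, where $h_0=G(-D)/(\alpha G'(0))$. For $-D<r\le0$,
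$$G'(0)\ge\frac{G(r)-G(-D)}{r+D}\ge\frac{G(-D)}{\alpha(r+D)}\log\frac{F(-D)}{F(r)} .$$
Take $r=0$ and $r=\min(0,r_1)$. Since $2/\log(4/3)<7$, we obtain
\begin{equation}\label{step1}
h\le D/\alpha+h_0,\qquad h_0\le\min(D/L,\,7m).
\end{equation}
This proves the first assertion.

\emph{Step 2.} We claim that
\begin{equation}\label{step2}
q(-r)\le q(0)\,e^{S+r/h}\qquad(0\le r\le D).
\end{equation}
Note that if $q(r)\le q(0)e^{-\delta r}$ for all $r\ge0$, then $\delta\le1/h$, by integration. Write $\ell(r)=\ell(0)(1-zr)$, and take a supporting line $V(r)\ge V(0)(1-vr)$.

If $v\le0$, then $q(r)\le q(0)e^{-(n-1)zr}$ for $r\ge0$, so $(n-1)z\le1/h$. Since $q(-r)\le q(0)(1+zr)^{n-1}e^{S}$, the claim follows.

If $v>0$, then wherever $vr<1$,
$$q(r)/q(0)\le Q(r):=(1-zr)^{n-1}(1-vr)^{-n-\alpha}.$$
If $z\le v$, then $Q(-r)\le1$ for $0\le r\le D$, and the claim follows. If $z>v$, then $vr<1$ on the whole needle, and
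$$-(\log Q)'(r)=\frac1{1-vr}\Big[(n-1)z\,\frac{1-vr}{1-zr}-(n+\alpha)v\Big].$$
The bracket is non-decreasing in $r$. Let $\delta$ be its value at $0$. For $r\ge0$ we get $Q(-r)\le e^{\delta_+r}$. If $\delta>0$ we also get $Q(r)\le e^{-\delta r}$, hence $\delta\le1/h$. This proves \eqref{step2}.

\emph{Step 3.} Integrating \eqref{step2} gives
$$e^L\le1+\frac Dh\,e^{S+D/h}\le e^{S+2D/h}.$$
If $h\le2D/\alpha$, it follows that $h^2L\le4R^2S/\alpha^2+4R^2/\alpha$. Otherwise \eqref{step1} gives $h\le2h_0$, and so $h^2L\le28mR$. In both cases $h^2L\le28\,\omega_\mu(x)$, which proves the second assertion.
\end{proof}

For $T$ as in the localization lemma, let $\mu_T$ be the normalized restriction of $\mu$ to $T$, and let $c_T=3\mu_T(B)-2$. As $T\uparrow\Omega$ we have $c_T\to1/4$, so we may assume $c_T>0$.

\begin{lemma}\label{local}
Let $J$ be continuous and concave on $[0,1]$, symmetric about $1/2$, with $J(0)=0$. Let $\sigma\ge0$ be continuous on $\Omega$. Assume that $J(b)\le\sigma(x)q(x)$ for all needles and points as in Lemma \ref{needle}.

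Let $f$ be a nonconstant polynomial. Under $\mu_T$, let $H$ be the distribution function of $f$, and let $k(v)$ be the conditional expectation of $\sigma|\nabla f|$ given $f=v$. Then $H$ is absolutely continuous, and
$$c_T\,J(H)\le kH'\qquad\text{almost everywhere.}$$
\end{lemma}

\begin{proof}
Absolute continuity holds because $\nabla f\ne0$ almost everywhere. Let $g$ be smooth with values in $[0,1]$, and let $a=\mu_T(g)$. Given $\varepsilon>0$, choose $N\ge0$ so that $|J(b)-J(b')|\le\varepsilon+N|b-b'|$ on $[0,1]$.

On any central needle $\pi$,
\begin{equation}\label{coarea}
\pi(\sigma|\nabla g|)\ge\int_0^1J(\pi(g>v))\,dv .
\end{equation}
For a Dirac mass the right side is zero. Otherwise, for almost every $v$, the set $\{g=v\}$ meets the needle in finitely many interior points $x_i$. Modulo $1$, the mass $\pi(g>v)$ is a signed sum of the corresponding masses $b_i$. The $1$-periodic extension of $J$ is even and subadditive, so $J(\pi(g>v))\le\sum_iJ(b_i)\le\sum_i\sigma(x_i)q(x_i)$. The coarea formula gives \eqref{coarea}.

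If moreover $\pi(g)=a$, then
$$\int_0^1|a-\pi(g>v)|\,dv\le\int_0^1\pi\big(|g-\one_{g>v}|\big)\,dv=2\pi\big(g(1-g)\big).$$
Hence the lower semicontinuous function
$$\Theta=J(a)(3\cdot\one_B-2)-\varepsilon-2Ng(1-g)-\sigma|\nabla g|$$
satisfies $\pi(\Theta)\le0$. The same bound is immediate when $\pi$ is not central. Localization, applied to $\Theta$ and $g-a$, gives $\mu_T(\Theta)\le0$.

Now take $g=\chi((f-v)/\delta)$, where $\chi$ is smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $v$ be a Lebesgue point of $kH'$. As $\delta\to0$, we have $a\to1-H(v)$, $\mu_T(g(1-g))\to0$ and $\mu_T(\sigma|\nabla g|)\to k(v)H'(v)$. Finally let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thconvex}]
We prove both inequalities for $\mu_T$ and a nonconstant polynomial $f$, with $C=280/c_T^2$. The theorem then follows by $C^1$ approximation on $\overline T$ and by letting $T\uparrow\Omega$.

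Let $\gamma$ be the standard Gaussian measure on $\R$, with distribution function $\Phi$, and let $I=\Phi'\circ\Phi^{-1}$. Recall that $I(b)^2\le2b^2\log(1/b)$. By Lemma \ref{needle}, Lemma \ref{local} applies with $J=I$ and $\sigma^2=140\,\omega_\mu$. On the interior of $f(T)$, the function $\zeta=\Phi^{-1}\circ H$ is locally absolutely continuous, with $\zeta'=H'/I(H)\ge c_T/k$. As $k$ is bounded, $\xi=\zeta^{-1}$ is Lipschitz. Since $\zeta(f)$ has law $\gamma$,
$$\Ent_{\mu_T}(f^2)=\Ent_\gamma(\xi^2)\le2\gamma(\xi'^2)\le\frac2{c_T^2}\,\mu_T\big(k(f)^2\big)\le\frac2{c_T^2}\,\mu_T\big(\sigma^2|\nabla f|^2\big).$$
This is \eqref{cls}.

Next let $a=e^{-1/s}$ and $J(b)=\min(b,1-b,a)$. The function $b^2\log(1/b)$ increases on $(0,1/2]$, so on this interval $J(b)^2\le b^2\min(1,s\log(1/b))$. Thus Lemma \ref{local} applies with $\sigma^2=70\min(\omega_P,s\omega_\mu)$. Put $\lambda=\mu_T(|f|)/a$. For $v\ge\lambda$, Markov's inequality gives $J(H(v))=1-H(v)$. Hence
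$$\mu_T\big((f-\lambda)_+^2\big)=2\int_\lambda^\infty(v-\lambda)(1-H(v))\,dv\le\frac2{c_T}\,\mu_T\big((f-\lambda)_+\,\sigma|\nabla f|\big).$$
By the Cauchy--Schwarz inequality, the left side is at most $4c_T^{-2}\mu_T(\sigma^2|\nabla f|^2\one_{f>\lambda})$. Add the same bound for $-f$, and use $f^2\le(|f|-\lambda)_+^2+2\lambda|f|$. This gives \eqref{csp}.
\end{proof}

\subsection{Examples}

\subsubsection{Cauchy type measures}

If $V$ grows at most polynomially, then $\omega_\mu$ is at most a multiple of $\omega_0$. Without such a condition the term $S$ cannot be replaced by any function chosen in advance.

\begin{proposition}\label{counter}
Let $\alpha>0$, and let $\omega\ge0$ be locally bounded on $\R$. There is a positive convex $V$ such that the probability measure $\mu$ proportional to $V^{-1-\alpha}dx$ satisfies the unweighted Poincar\'e inequality, but no logarithmic Sobolev inequality with weight $\omega$.
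\end{proposition}

\begin{proof}
Let $w_k=1+\sup_{[k,k+1]}\omega$. Choose $v_0=1$ and $v_{k+1}\ge\max(2v_k,e^{kw_k})$. Let $V$ be even and affine between consecutive integers, with $V(k)=v_k$ for $k\ge0$. Then $V$ is convex, and $V'\ge V/2$ on $\R^+$. So the density $p$ of $\mu$ satisfies $\mu([x,\infty))\le2p(x)$ for $x\ge0$. This gives Cheeger's inequality, hence the Poincar\'e inequality.

On $[k+1/2,k+1]$ we have $v_{k+1}/2\le V\le v_{k+1}$. Take a nonzero $\chi\in C_c^\infty(1/2,1)$. By \eqref{supp}, the weighted inequality applied to $\chi(\cdot-k)$ would give $\log v_{k+1}=O(w_k)$, a contradiction.
\end{proof}

The factor $\alpha^{-2}$ in front of $R^2S$ has the right order for every $\alpha$. Suppose that the weight $c_1R^2+c_2R^2S$ works, with constant $1$, for all $V$ on $\R$ proportional to $1+M(|x|-1)_+$. Fix $f\in C_c^\infty(1,\infty)$ and let $M\to\infty$. Then $m\to3/4$, and $S\sim(1+\alpha)\log M$ on the support of $f$. By \eqref{supp},
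$$\int f^2(x-1)^{-1-\alpha}dx\le c_2\int f'^2\,(x+\tfrac34)^2(x-1)^{-1-\alpha}dx .$$
By dilation we get Hardy's inequality $\int f^2x^{-1-\alpha}dx\le c_2\int f'^2x^{1-\alpha}dx$ on $C_c^\infty(0,\infty)$, which forces $c_2\ge4/\alpha^2$.

\subsubsection{Log-concave measures}

If $p$ is log-concave, then $p^{-1/(n+\alpha)}$ is convex for every $\alpha>0$. Letting $\alpha\to\infty$ before $T\uparrow\Omega$ in the proof of Theorem \ref{thconvex}, we obtain the following extension of \cite[Cor.~2.10]{CGW}.

\begin{corollary}
Let $\mu$ be a log-concave probability measure with a density on $\R^n$, and let $\mu(|x|<m)=3/4$. Then, with the universal constant $C$ above,
$$\Ent_\mu(f^2)\le Cm\int|\nabla f|^2\,(m+|x|)\,d\mu .$$
\end{corollary}

By Proposition \ref{counter}, a Poincar\'e inequality alone gives neither this weight nor any other prescribed weight.

\section{Properties and Applications}

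In this section $n\ge2$ and $\alpha=2\beta-n>0$.

\subsection{Isoperimetry and concentration of measure}

The proof of Theorem \ref{thmatrix} also gives a Gaussian isoperimetric inequality, in Bobkov's functional form.

\begin{proposition}
Let $f:\R^n\to[0,1]$ be smooth and constant outside a compact set. Then, with $I=\Phi'\circ\Phi^{-1}$,
$$I(\nu_\beta(f))\le\int\sqrt{I(f)^2+\alpha^{-1}\omega_*|\nabla f|^2}\;d\nu_\beta .$$
\end{proposition}

\begin{proof}
Call $A$ admissible if $I(\mu(f))\le\int\sqrt{I(f)^2+\langle A\nabla f,\nabla f\rangle}\,d\mu$ for all such $f$. By \cite{BaL}, $\Id/\rho$ is admissible for $e^{-U}dx$ when $\nabla^2U\ge\rho\,\Id$. Rule (a) is Bobkov's tensorization argument \cite{Bo97}, rule (b) is the chain rule, and rule (c) follows from the concavity of the square root. Apart from monotonicity in $A$, no other property of admissibility was used in Theorem \ref{thmatrix} and Lemma \ref{glue}.
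\end{proof}

By Herbst's argument \cite[\S5.4]{BGL}, \eqref{main} gives
$$\nu_\beta\big(F\ge\nu_\beta(F)+r\big)\le e^{-\alpha r^2/2}\qquad(r\ge0)$$
for every locally Lipschitz $F$ with $\omega_*|\nabla F|^2\le1$. The function $F=\sqrt{\log(1+|x|^2)}$ satisfies $\omega_*|\nabla F|^2=1$. By \eqref{lawt}, it shows that the coefficient $\alpha/2$ is optimal.

\subsection{Entropic convergence}

Let $(P_\tau)_{\tau\ge0}$ be the $\nu_\beta$-symmetric semigroup with generator
$$\omega_*\Delta+\Big(\nabla\omega_*-\frac{2\beta\,\omega_*\,x}{1+|x|^2}\Big)\cdot\nabla .$$
A logarithmic Sobolev inequality with constant $C$ is equivalent to decay of entropy at rate $4/C$ \cite[\S5.2]{BGL}. Theorem \ref{thmain} therefore gives, for $g\ge0$,
$$\Ent_{\nu_\beta}(P_\tau g)\le e^{-2(2\beta-n)\tau}\,\Ent_{\nu_\beta}(g),$$
and this rate cannot be improved.

\end{document}
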